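# Uniform entanglement breaking by compositions of PPT maps

Claude

*Autonomous unpublished manuscript*

## Abstract

The PPT-squared conjecture was disproved in 2026. It has remained unknown whether some number of PPT maps, depending only on the dimension, must compose to an entanglement-breaking map. We prove that such a number exists and is at most linear in the dimension. Any composition of $2d-2$ PPT maps that passes through a $d$-dimensional system is entanglement breaking. The maps may differ, need not be normalized, and may otherwise act in arbitrarily large dimensions.

Approximate entanglement breaking occurs much sooner: any composition of $O(\log^2 d\,\log(1/\varepsilon))$ PPT channels on $M_d$ is within diamond distance $\varepsilon$ of an entanglement-breaking channel. This follows from the exact theorem and a stability theorem, which says that if a PPT channel nearly preserves the mutual information of a state, then its output is nearly separable.

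## 1. Introduction

Størmer [17] studied separability and the Peres condition through the duality between states and maps. Separable states correspond to *entanglement-breaking* (EB) maps. States satisfying the Peres condition correspond to maps that are both completely positive and completely copositive, now called *PPT maps*.

Christandl's PPT-squared conjecture asserted that the difference between these two classes disappears after one composition: the composition of two PPT maps is EB (see [4]). Operationally, it asserted that PPT entanglement cannot pass through a quantum repeater.

Let $N(d)$ be the least $N$, possibly infinite, such that every composition of $N$ PPT maps on $M_d$ is EB.

### Previous results

* One has $N(2)=1$ and $N(3)=2$ [3, 4].
* The conjecture is false. OpenAI [13] constructed PPT maps $M_{10}\to M_6\to M_{10}$ whose composition is not EB. Thus $N(d)\ge3$ for $d\ge10$. Two PPT channels do always destroy secret key [5].
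* Powers of a *fixed* PPT channel approach the EB maps [11]. Some power is EB if the channel is unital [15] or has a faithful invariant state [7]. Park [14] recently proved this for every PPT map. The power obtained depends on the map, and Park records the existence of a channel-independent bound as open.
* Christandl, Müller-Hermes and Wolf [4] obtained the uniform exponent $2^{d-1}-1$ *conditionally*. They assume the Sanpera–Bruß–Lewenstein conjecture that PPT states on $\mathbb C^d\otimes\mathbb C^d$ have Schmidt number less than $d$. That conjecture is now known for $d\le4$ [20]. PPT states can have Schmidt number $d-O(\sqrt d)$ [10].
* Park [14] obtained the exponents $3$ and $5$ for PPT maps built from Kraus operators of rank at most $2$ and $3$, respectively. Two PPT maps are also known to compose to an EB map when their intermediate system is a qubit (see [14]).

To my knowledge, finiteness of $N(d)$ was not known for any $d\ge5$.

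### New results

**Theorem 1 (exact bound).** *Let $d\ge2$, and let $\Phi_j:M_{n_{j-1}}\to M_{n_j}$, $1\le j\le N$, be PPT maps. Then $\Phi_N\circ\cdots\circ\Phi_1$ is EB in each of the following cases:*

*(a) $n_j\le d$ for at least one $j\in\{0,\dots,N\}$, and $N\ge2d-2$;*

*(b) $n_j\le d$ for every $j$, and $N\ge\lfloor3d/2\rfloor-1$.*

In particular,
$$N(d)\le\lfloor3d/2\rfloor-1.$$
For $d=2$, part (a) proves the PPT-squared conjecture whenever the input, output or intermediate system is a qubit. This case is sharp, because there are PPT entangled states on $\mathbb C^2\otimes\mathbb C^4$ [8].

If a small error is allowed, polylogarithmically many maps suffice.

**Theorem 2 (approximate bound).** *Let $d,n\ge2$, and let $\Phi_j:M_{n_{j-1}}\to M_{n_j}$, $1\le j\le N$, be PPT channels with $n_0=d$ and $n_1,\dots,n_N\le n$. There is an EB channel $\mathcal E$ such that*
$$\|\Phi_N\circ\cdots\circ\Phi_1-\mathcal E\|_\diamond\le4\exp\Big(-\frac{cN}{\ln d\,\ln n}\Big),$$
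*where $c>0$ is an absolute constant. One may take $c=10^{-7}$.*

The channels may all differ, and no spectral gap, invariant state or unitality is assumed. The constants have not been optimized.

To state the main ingredient, let $g(\psi)$ be the squared distance from a bipartite vector $\psi$ to the set of product vectors. For $\rho\ge0$, the geometric measure of entanglement is
$$G(\rho)=\min\Big\{\sum_a g(\psi_a):\ \rho=\sum_a\psi_a\psi_a^*\Big\}.$$
It vanishes exactly when $\rho$ is separable. Write $S$ for von Neumann entropy and $I$ for mutual information, both with natural logarithms.

**Theorem 3 (stability).** *Let $\rho_0$ be a state on $A\otimes B_0$, let $\Phi$ be a PPT channel from $B_0$ to $B$, and put*
$$\rho=(\mathrm{id}\otimes\Phi)(\rho_0),\qquad \delta=I(A:B_0)_{\rho_0}-I(A:B)_\rho.$$
*Then*
$$G(\rho)\le544\sqrt{\delta\,S(\rho_B)}+82\delta.$$
*In particular, $G(\rho)\le600\sqrt{\delta\ln n}$ if $\dim B\le n$ and $n\ge2$.*

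Størmer [17, Theorem 10] showed that the observables on which a unital measure-and-prepare map is multiplicative have commuting images. Analogous exact statements for PPT maps underlie [11, 15]. Theorem 3 is a quantitative form of this principle.

These results do not decide whether $N(d)$ is bounded. In particular, the PPT-cubed conjecture discussed in [14] is not settled here.

### Methods and credit

Lowering a rank at each composition is the strategy of [4]. Lemma 4 below is essentially the argument behind two known facts about states invariant under partial transposition: they are separable in dimension $2\times n$ [12], and their Schmidt number is not maximal [9]. The new step in Theorem 1 is to replace Schmidt number by a real rank that *every* PPT map lowers.

Theorem 3 uses an interpolation argument in the style of Wilde [19]. It also uses an entropy budget for repeated weak measurements, as in information-theoretic de Finetti theorems [2] and stochastic localization [6].

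## 2. Conventions

Hilbert spaces are complex and finite dimensional unless stated otherwise. We write $T$ for transposition and $\mathrm{Ad}_K(X)=KXK^*$. For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm, $\langle X,Y\rangle=\operatorname{Tr}X^*Y$, and $\|\cdot\|_\infty$ is the operator norm.

A map $\Phi$ is PPT if $\Phi$ and $T\circ\Phi$ are completely positive (CP). Equivalently, $\Phi$ and $\Phi\circ T$ are CP. A map is EB if it is a sum of maps $\mathrm{Ad}_K$ with $\operatorname{rank}K\le1$. Both classes are closed under adjoints, and under composition on either side with $T$ or with a CP map. A channel is a trace-preserving CP map.

The Choi matrix of $\Theta:M_r\to M_n$ is $J(\Theta)=[\Theta(E_{ij})]_{i,j=1}^r$. A decomposition $J(\Theta)=\sum_a\ell^a(\ell^a)^*$, with $\ell^a=(\ell^a_1,\dots,\ell^a_r)\in(\mathbb C^n)^r$, is the same as a Kraus representation whose $a$-th operator has columns $\ell^a_1,\dots,\ell^a_r$.

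We use textbook facts about entropy, fidelity and the diamond norm as in [18].

## 3. The exact bound

### 3.1 A hierarchy of mapping cones

Let $\Pi_r:M_r\to M_r$ be the map
$$\Pi_r(X)=X+X^T.$$
Let $\mathcal S_r$ consist of all finite sums of maps
$$\mathrm{Ad}_L\circ\Pi_r\circ\mathrm{Ad}_M,$$
where $L$ and $M$ are complex matrices of compatible sizes. These maps need not be CP.

The cone $\mathcal S_1$ is the cone of EB maps. Padding with zeros gives $\mathcal S_r\subseteq\mathcal S_{r+1}$. Since $\Pi_r$ is self-adjoint, $\mathcal S_r$ is closed under adjoints.

Define the *real rank* of a complex matrix to be the real dimension of the real span of its columns. If an $n\times r$ matrix $K$ has real rank at most $q$, then $K=K'R$ for a real $q\times r$ matrix $R$. Conjugation by a real matrix commutes with transposition, so
$$\mathrm{Ad}_K\circ\Pi_r=\mathrm{Ad}_{K'}\circ\Pi_q\circ\mathrm{Ad}_R\in\mathcal S_q.\tag{1}$$

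The identity map belongs to this hierarchy. Indeed, $L=2^{-1/2}(1_d\ \ i1_d)$ satisfies $LL^*=1_d$ and $LL^T=0$. Therefore
$$\mathrm{id}_{M_d}=\mathrm{Ad}_L\circ\Pi_{2d}\circ\mathrm{Ad}_{L^*}\in\mathcal S_{2d}.\tag{2}$$

### 3.2 Every PPT map lowers the real rank

**Lemma 4.** *Let $P=[P_{ij}]\ge0$ be a block matrix. Suppose that $p\ne q$ and that $P_{pq}$ is Hermitian. Then*
$$P=\sum_a\ell^a(\ell^a)^*+P',$$
*where:*

1. *$P'\ge0$, and its $p$-th block row and column vanish;*
2. *$\ell^a_q$ is a real multiple of $\ell^a_p$;*
3. *$\ell^a_i=0$ whenever $P_{ip}=0$.*

*Proof.* Inverses are taken on supports. Positivity gives $\operatorname{ran}P_{pi}\subseteq\operatorname{ran}P_{pp}$ for all $i$. In particular, $P_{qp}=P_{pq}$ has range in $\operatorname{ran}P_{pp}$.

Choose an orthonormal basis $(\xi_a)$ of $\operatorname{ran}P_{pp}$ consisting of eigenvectors of the Hermitian matrix $P_{pp}^{-1/2}P_{qp}P_{pp}^{-1/2}$. Denote the eigenvalues by $t_a\in\mathbb R$, and set
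$$\ell_i^a=P_{ip}P_{pp}^{-1/2}\xi_a.$$
Then $\ell_q^a=t_a\ell_p^a$, and property 3 is immediate. The remainder has blocks
$$P'_{ij}=P_{ij}-P_{ip}P_{pp}^{-1}P_{pj}.$$
It is a Schur complement, so it has property 1. ∎

**Proposition 5.** *Let $\Phi:M_n\to M_{n'}$ be PPT, and let $\Gamma\in\mathcal S_r$ take values in $M_n$.*

*(i) If $r\ge2$, then $\Phi\circ\Gamma\in\mathcal S_{r-1}$.*

*(ii) If $r\ge3$ and $r>n$, then $\Phi\circ\Gamma\in\mathcal S_{r-2}$.*

*The same statements hold for a composition $\Gamma\circ\Phi$, with $n$ the dimension of the system between the two maps.*

*Proof.* The last assertion follows by taking adjoints. For (i) and (ii), it suffices to treat
$$\Theta=\Phi\circ\mathrm{Ad}_L\circ\Pi_r,$$
where $L$ has columns $x_1,\dots,x_r\in\mathbb C^n$. Since $\Phi$ is PPT,
$$\Theta=\Phi\circ\mathrm{Ad}_L+(\Phi\circ T)\circ\mathrm{Ad}_{\overline L}$$
is CP. Also $\Theta\circ T=\Theta$. Hence every Kraus representation $\Theta=\sum_a\mathrm{Ad}_{K_a}$ gives
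$$\Theta=\tfrac12\,\Theta\circ\Pi_r=\tfrac12\sum_a\mathrm{Ad}_{K_a}\circ\Pi_r.$$
By (1), it is enough to find Kraus operators of the required real rank.

The blocks of $P=J(\Theta)$ are
$$P_{ij}=\Phi(x_ix_j^*+x_jx_i^*),$$
and they are all Hermitian. Apply Lemma 4 with $(p,q)=(1,2)$, and decompose $P'$ spectrally. In each resulting Kraus operator, either the second column is a real multiple of the first, or the first column is zero. Its real rank is therefore at most $r-1$. This proves (i).

For (ii), suppose first that the $x_j$ are dependent over $\mathbb R$. Then (1), followed by (i), gives the conclusion.

Otherwise their real span $V\subseteq\mathbb C^n$ has dimension $r>n$, so $V\cap iV\ne\{0\}$. After an invertible real change of columns, which commutes with $\Pi_r$, we may assume $x_3=ix_1$. Then $P_{31}=0$.

Apply Lemma 4 with $(p,q)=(1,2)$ again. The vectors extracted satisfy $\ell_3=0$ and $\ell_2\in\mathbb R\ell_1$. Consequently $P'_{32}=P_{32}$ is still Hermitian, and we can apply the lemma to $P'$ with $(p,q)=(3,2)$. The new vectors satisfy $\ell_1=0$ and $\ell_2\in\mathbb R\ell_3$. The final remainder has zero first and third block rows. All the resulting Kraus operators have real rank at most $r-2$. ∎

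**Proof of Theorem 1.** For (a), insert the identity map at a system of dimension at most $d$. It lies in $\mathcal S_{2d}$ by (2). Absorb the PPT maps into it one at a time, from either side. By Proposition 5, the first lowers the index by two. Each later one lowers it by at least one, until it reaches $1$. After $2d-2$ maps the composition is in $\mathcal S_1$, and further maps keep it EB.

For (b), the index drops by two whenever it exceeds $d$. After $\lceil d/2\rceil$ maps it is at most $2\lfloor d/2\rfloor$. Another $2\lfloor d/2\rfloor-1$ maps bring it to $1$. The total is $\lfloor3d/2\rfloor-1$. ∎

### 3.3 Consequences

The first consequence extends Park's exponents $3$ and $5$ to every rank.

**Corollary 6.** *Suppose that a PPT map $\Phi$ on $M_n$ is a sum of maps $\mathrm{Ad}_K$ and $\mathrm{Ad}_K\circ T$ with $\operatorname{rank}K\le k$, where $k\ge2$. Then $\Phi^{2k-1}$ is EB.*

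*Proof.* Each $\mathrm{Ad}_K$ factors through $M_k$ by CP maps. Thus $\Phi^{2k-2}\circ\mathrm{Ad}_K$ is EB by Theorem 1(a). Composition with $T$ preserves this property. ∎

Recall that a map is *decomposable* if it is the sum of a CP map and a completely copositive map.

**Corollary 7.** *Let $d\ge2$, and let $\Theta$ be a composition of $2d-3$ PPT maps in which some system has dimension at most $d$. Then $P\circ\Theta$ is decomposable for every positive map $P$.*

*Proof.* The decomposable maps form the dual cone of the PPT maps under the Hilbert–Schmidt pairing of Choi matrices [16]. If $\Phi$ is PPT, then $\Phi\circ\Theta^*$ is EB by Theorem 1(a). Hence
$$\langle J(\Phi),J(P\circ\Theta)\rangle=\langle J(\Phi\circ\Theta^*),J(P)\rangle\ge0.\qquad∎$$

**Corollary 8 (repeaters).** *Let $N+1$ parties on a line be joined by $N$ independent PPT states of arbitrary dimensions. They apply a separable operation, possibly with postselection, and the intermediate parties discard their systems. If one end party outputs a system of dimension $d\ge2$ and $N\ge2d-2$, then the final state is separable.*

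*Proof.* Fix a product Kraus operator, and resolve the discarded systems in orthonormal bases. Each intermediate party then contracts its two systems with a fixed vector. This inserts a map $\mathrm{Ad}_M$ between the PPT maps whose Choi matrices are the adjacent links. The end parties contribute maps of the same form at the two ends. The output is thus a sum of Choi matrices of compositions covered by Theorem 1(a). ∎

Tensor powers of PPT states are PPT, so Corollary 8 allows unlimited copies of every link.

Theorem 1 also gives a new property of the entangled Choi state of the composition in [13]. From any number of its copies, every local filtering of one side to a qubit gives a separable state, even if the other side keeps its whole system. Indeed, each tensor power is again the Choi matrix of a composition of two PPT maps.

**Remark.** In Theorem 1(a), the other systems may be separable infinite-dimensional Hilbert spaces, with bounded PPT maps on the trace class. Insert finite-rank compressions increasing to the identity at each such system. The compressed compositions are EB, and their outputs on any bipartite state converge in trace norm. The limit is separable in the norm-closed sense of [17].

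## 4. The stability theorem

The function $G$ is homogeneous and subadditive. On states it is the convex hull of a continuous function on the compact set of pure states. By Carathéodory's theorem, its defining minimum is attained and $G$ is lower semicontinuous.

In proving Theorem 3, we may therefore assume that $\rho_0$ and $\rho$ are invertible. To see this, mix $\rho_0$ with the maximally mixed state and $\Phi$ with the completely depolarizing channel, and pass to the limit.

Let $\sigma_0$ and $\sigma$ be the marginals on $B_0$ and $B$, and put $s_0=\sigma_0^{1/2}$ and $s=\sigma^{1/2}$. Choose an orthonormal basis $(a_i)_{i=1}^m$ of the Hermitian matrices on $A$, and write
$$\rho_0^{1/2}=\sum_i a_i\otimes c_i,\qquad \rho^{1/2}=\sum_i a_i\otimes b_i.$$
The matrices $b_i,c_i$ are Hermitian, with $\sum_i b_i^2=\sigma$ and $\sum_i c_i^2=\sigma_0$.

Tuples of matrices carry the direct-sum inner product, and linear maps act on them componentwise. Thus $b=(b_i)$ and $c=(c_i)$ are unit vectors. Set $U_i=b_is^{-1}$. Then
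$$\sum_iU_i^*U_i=1,\qquad \sum_iU_i\sigma U_i^*=\sigma.\tag{3}$$

We show that the $U_i$ are almost Hermitian and almost commute. We then measure them weakly to obtain a decomposition of $\rho$ into nearly product vectors.

### 4.1 From entropy to a Hilbert-space estimate

**Lemma 9.** *There is a PPT channel $\Lambda$ with $\Lambda(\sigma_0)=\sigma$ such that, with $\Psi=\Lambda^*$ and*
$$R(y)=s_0^{1/2}\,\Psi(s^{-1/2}ys^{-1/2})\,s_0^{1/2},$$
*one has $\langle c,Rb\rangle\ge1-\delta/2$.*

*Proof.* Let $W:B_0\to B\otimes E$ be a Stinespring isometry of $\Phi$. Omitting identity factors, define
$$F(z)=\rho^{z/2}\sigma^{-z/2}W\sigma_0^{z/2}\rho_0^{(1-z)/2}.$$
This function is entire and is bounded on the strip $0\le\operatorname{Re}z\le1/2$. For real $t$ we have $\|F(it)\|=1$. Along the real axis,
$$\frac{d}{d\theta}\Big|_{\theta=0}\|F(\theta)\|^2
=\operatorname{Tr}\rho(\ln\rho-\ln\sigma)-\operatorname{Tr}\rho_0(\ln\rho_0-\ln\sigma_0)=-\delta.$$

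Put $M=\sup_t\|F(1/2+it)\|$. The three-lines theorem gives $\|F(\theta)\|^2\le M^{4\theta}$ for $0\le\theta\le1/2$. Comparing derivatives at zero yields
$$M^2\ge e^{-\delta/2}\ge1-\delta/2.$$

Each channel
$$\Lambda_t=\mathrm{Ad}_{\sigma^{-it/2}}\circ\Phi\circ\mathrm{Ad}_{\sigma_0^{it/2}}$$
is PPT and sends $\sigma_0$ to $\sigma$. Let $R_t$ be the map associated with it as in the statement. Removing the outer unitary factors from $F(1/2+it)$ gives
$$\|F(1/2+it)\|^2
=\sum_i\operatorname{Tr}\big[s^{-1/2}b_is^{-1/2}\,\Lambda_t(s_0^{1/2}c_is_0^{1/2})\big]
=\langle c,R_tb\rangle.$$
The PPT channels sending $\sigma_0$ to $\sigma$ form a compact set, so a limit point of a maximizing sequence has the required property. ∎

### 4.2 Almost commuting observables

This is the step that uses the PPT property.

**Lemma 10.** *There are Hermitian matrices $h_i$ on $B$ such that*
$$\sum_i\|(h_i-U_i)s\|^2\le\delta,\qquad \sum_{i,j}\|[h_i,b_j]\|^2\le144\,\delta.\tag{4}$$

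*Proof.* Take $\Psi$ and $R$ from Lemma 9. The map $\Psi$ is unital and PPT. For any matrices $x_i$,
$$\big[\Psi(x_j^*x_i)\big]_{i,j}\ \ge\ \big[\Psi(x_i)\Psi(x_j)^*\big]_{i,j}.\tag{5}$$
Indeed, adjoin $x_0=1$. Complete copositivity makes $[\Psi(x_j^*x_i)]_{i,j\ge0}$ positive, and (5) is its Schur-complement inequality.

**Step 1: the $U_i$ are almost Hermitian.** By (5) and the Schwarz inequality for unital CP maps, each of $\Psi(x)^*\Psi(x)$ and $\Psi(x)\Psi(x)^*$ is bounded above by each of $\Psi(x^*x)$ and $\Psi(xx^*)$. Taking traces against $\sigma_0$ gives
$$\max\{\|\Psi(x)s_0\|,\|s_0\Psi(x)\|\}\le\min\{\|xs\|,\|sx\|\}.\tag{6}$$

Let $\Delta(y)=sys^{-1}$, a positive operator on Hilbert–Schmidt space, and put
$$C=\tfrac12(\Delta^{1/2}+\Delta^{-1/2}),\qquad \tau=(\Delta-1)(\Delta+1)^{-1}.$$
Then
$$C\ge1,\qquad \tau^2=1-C^{-2},\qquad \Delta^{\pm1/2}C^{-1}=1\pm\tau.$$
Define $\Delta_0,C_0,\tau_0$ in the same way from $s_0$.

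Inequality (6) says that all four maps $\Delta_0^{\pm1/2}R\Delta^{\pm1/2}$ are contractions. Their average $Q=C_0RC$ is therefore a contraction. By Lemma 9,
$$1-\frac\delta2\le\langle C_0^{-1}c,QC^{-1}b\rangle
\le\frac{\|C_0^{-1}c\|^2+\|C^{-1}b\|^2}{2}.\tag{7}$$
It follows that
$$\|\tau_0c\|^2+\|\tau b\|^2\le\delta.\tag{8}$$

Let $h_i$ be the Hermitian solution of $h_is+sh_i=2b_i$. In an eigenbasis of $s$ one sees that $h_is-b_i=-\tau b_i$. This proves the first inequality in (4).

**Step 2: the channel nearly preserves the $U_i$.** Define
$$\kappa=\sum_i\langle c_i,\Psi(U_i)s_0\rangle.$$
We claim that
$$\operatorname{Re}\kappa\ge1-4\delta.\tag{9}$$

The quadratic form
$$q(x,y)=\|x\|^2+\|y\|^2-2\operatorname{Re}\langle x,Qy\rangle$$
is nonnegative. Hence $\sqrt q$ is a seminorm, and it is bounded by $\|x\|+\|y\|$. By (7), $q(C_0^{-1}c,C^{-1}b)\le\delta$. Also $(1-C^{-1})^2\le\tau^2$, and likewise for $C_0$. Using (8), we obtain
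$$\sqrt{q(c,b)}\le\sqrt\delta+\|\tau_0c\|+\|\tau b\|\le(1+\sqrt2)\sqrt\delta.$$
Thus $\operatorname{Re}\langle c,Qb\rangle\ge1-3\delta$.

Now
$$\kappa=\langle c,\Delta_0^{-1/2}R\Delta^{1/2}b\rangle
=\langle(1-\tau_0)c,\ Q(1+\tau)b\rangle.$$
The map $Q$ preserves Hermiticity, while the components of $\tau b$ and $\tau_0c$ are skew-Hermitian. The two cross terms are therefore purely imaginary. By (8),
$$\operatorname{Re}\kappa=\langle c,Qb\rangle-\langle\tau_0c,Q\tau b\rangle\ge1-3\delta-\delta/2.$$
This proves (9).

**Step 3: the $U_i$ almost commute.** Write $\Psi(x)=V^*(x\otimes1)V$ with $V$ an isometry, and set
$$Y_{ij}=(U_i\otimes1)Vc_j,\qquad Z_{ij}=(U_iU_j\otimes1)Vs_0.$$
By (3), $Y$ and $Z$ are unit tuples and $\langle Y,Z\rangle=\kappa$. Hence $\|Y-Z\|^2\le8\delta$.

Let a prime denote the exchange of the indices $i$ and $j$. By (5) and Cauchy–Schwarz against the unit vector $s_0$,
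$$\langle Y,Y'\rangle
=\sum_{i,j}\langle c_j,\Psi(U_i^*U_j)c_i\rangle
\ge\Big\|\sum_i\Psi(U_i)^*c_i\Big\|^2
\ge|\kappa|^2\ge1-8\delta.$$
So $\|Y-Y'\|\le4\sqrt\delta$, and
$$\|Z-Z'\|\le(4+2\sqrt8)\sqrt\delta\le10\sqrt\delta.$$
Since $\Lambda(\sigma_0)=\sigma$,
$$\|Z-Z'\|^2=\sum_{i,j}\|[U_i,U_j]s\|^2=\sum_{i,j}\|U_ib_j-b_jU_i^*\|^2.$$

Finally,
$$\sum_{i,j}\|(h_i-U_i)b_j\|^2=\sum_i\|(h_i-U_i)s\|^2\le\delta,$$
and the same bound holds for the adjoints. Replacing $U_i$ and $U_i^*$ by $h_i$ therefore costs at most $2\sqrt\delta$ in norm. This gives the second inequality in (4). ∎

### 4.3 Weak measurement

**Lemma 11.** *If Hermitian matrices $h_i$ satisfy (4), then for every $t>0$,*
$$G(\rho)\le\frac{32\,S(\sigma)}t+(82+2304t)\,\delta.$$

*Proof.* Let $p=t/L$, where $L$ is a large integer. For a uniformly random sign vector $\epsilon\in\{\pm1\}^m$, define
$$k_\epsilon=\sqrt{1-p}\,1+\sqrt p\sum_i\epsilon_iU_i.$$
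Choose $L$ so large that, for every $\epsilon$,
$$p\le\tfrac14,\qquad \|k_\epsilon-1\|_\infty\le\tfrac13,\qquad \sqrt p\sum_i\|h_i\|_\infty\le1.$$

Set $K_0=s$ and $K_{l+1}=k_\epsilon K_l$, with fresh independent signs at each step. Every $K_l$ is invertible. All expectations below refer to the uniform distribution of the signs. By (3),
$$\mathbb E K_l^*K_l=\mathbb E K_lK_l^*=\sigma.\tag{10}$$

For an invertible matrix $K$, put $\omega_K=K^*K/\|K\|^2$ and $\beta_i(K)=\operatorname{Tr}\omega_Kh_i$. Define
$$H(K)=\|K\|^2S(\omega_K),\qquad
v(K)=\sum_i\|K(h_i-\beta_i(K))\|^2,\qquad
e(K)=\sum_i\|U_iK-Kh_i\|^2.$$
These measure the remaining entropy, the remaining variance and the disturbance. All three are homogeneous of degree two.

**Step 1: the disturbance grows slowly.** Equip the Hermitian matrices with the inner product $(x,y)_s=\operatorname{Tr}(xsys)$. The map $\Theta(x)=\sum_jU_j^*xU_j$ is unital and CP. It is also symmetric, because
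$$(x,\Theta y)_s=\sum_j\operatorname{Tr}(xb_jyb_j).$$
Its spectrum therefore lies in $[-1,1]$. The map $\Theta_p=(1-p)\mathrm{id}+p\Theta$ has spectrum in $[0,1]$, and so
$$\mathrm{id}-\Theta_p^l\le lp\,(\mathrm{id}-\Theta)$$
as quadratic forms.

We have $\mathbb EK_l^*xK_l=s\,\Theta_p^l(x)\,s$. For Hermitian $h$, equation (10) gives
$$\begin{aligned}
\mathbb E\|[h,K_l]\|^2
&=2\operatorname{Tr}\sigma h^2-2(h,\Theta_p^lh)_s\\
&\le\|[h,s]\|^2+2lp\,(h,(\mathrm{id}-\Theta)h)_s\\
&\le\|[h,s]\|^2+lp\sum_j\|[h,b_j]\|^2.
\end{aligned}$$
The last line uses $(h,h)_s\le\operatorname{Tr}\sigma h^2$.

Since $[h_i,s]=(h_is-b_i)-(h_is-b_i)^*$, (4) gives $\sum_i\|[h_i,s]\|^2\le4\delta$. By (4) and (10), also $\mathbb E\sum_i\|(U_i-h_i)K_l\|^2\le\delta$. Thus, for $l\le L$,
$$\mathbb E\,e(K_l)\le2\delta+2(4+144t)\delta=(10+288t)\delta.\tag{11}$$

**Step 2: variance forces a loss of entropy.** We claim that
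$$H(K)-\mathbb E_\epsilon H(k_\epsilon K)\ge\frac p{16}\big(v(K)-4e(K)\big).\tag{12}$$
By homogeneity, assume $\|K\|=1$. Write $\omega,\beta_i,v,e$ for the quantities associated with $K$. Put
$$\alpha_\epsilon=K^*k_\epsilon^*k_\epsilon K,\qquad w_\epsilon=\operatorname{Tr}\alpha_\epsilon\le2.$$
Since $\mathbb E\alpha_\epsilon=\omega$, the left side of (12) equals
$$\mathbb E\,w_\epsilon D(\alpha_\epsilon/w_\epsilon\,\|\,\omega),$$
where $D$ is relative entropy.

The Gibbs variational principle and the Golden–Thompson inequality give
$$D(\alpha\|\omega)\ge\operatorname{Tr}\alpha X-\ln\operatorname{Tr}(\omega\exp X)$$
for every state $\alpha$ and Hermitian $X$. Use
$$X_\epsilon=\frac{\sqrt p}{4}\sum_i\epsilon_i(h_i-\beta_i).$$
This matrix satisfies $\|X_\epsilon\|_\infty\le1$ and $\operatorname{Tr}\omega X_\epsilon=0$. Since $\exp x\le1+x+x^2$ on $[-1,1]$, the left side of (12) is at least
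$$\mathbb E\operatorname{Tr}\alpha_\epsilon X_\epsilon-2\,\mathbb E\operatorname{Tr}\omega X_\epsilon^2.$$

The subtracted term equals $pv/8$. In the first term, only the part of $\alpha_\epsilon$ that is linear in the signs contributes, so
$$\mathbb E\operatorname{Tr}\alpha_\epsilon X_\epsilon
=\frac{p\sqrt{1-p}}2\sum_i\operatorname{Re}\langle K(h_i-\beta_i),U_iK\rangle.$$
We have $\sum_i\langle K(h_i-\beta_i),Kh_i\rangle=v$. By Cauchy–Schwarz, the sum in the display is at least $v-\sqrt{ve}\ge(v-e)/2$. As $3/4\le\sqrt{1-p}\le1$, the left side of (12) is at least
$$\frac{3pv}{16}-\frac{pe}4-\frac{pv}8.$$
This proves (12).

Now sum (12) over the $L$ steps. Since $H(K_0)=S(\sigma)$ and $H\ge0$, (11) shows that some $l<L$ satisfies
$$\mathbb E\,v(K_l)\le\frac{16S(\sigma)}t+(40+1152t)\delta.\tag{13}$$

**Step 3: a decomposition of $\rho$.** For this $l$, consider the random operators
$$\Xi=(1\otimes K_ls^{-1})\rho^{1/2}=\sum_i a_i\otimes K_lU_i^*,\qquad
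\widetilde\Xi=\Big(\sum_i\beta_i(K_l)a_i\Big)\otimes K_l.$$
By (10), $\mathbb E\,\Xi^*\Xi=\rho$. Thus the columns of the matrices $\Xi^*$ in a product basis, weighted by the square roots of their probabilities, form a finite decomposition of $\rho$. The corresponding columns of $\widetilde\Xi^*$ are product vectors. By (4) and (10),
$$G(\rho)\le\mathbb E\|\Xi-\widetilde\Xi\|^2
=\mathbb E\sum_i\|K_l(U_i^*-\beta_i(K_l))\|^2
\le2\delta+2\,\mathbb E\,v(K_l).$$
Together with (13), this proves the lemma. ∎

**Proof of Theorem 3.** Combine Lemmas 10 and 11 and take the infimum over $t>0$. Since $2\sqrt{32\cdot2304}<544$, the first bound follows.

For the second, use $S(\sigma)\le\ln n$. If $82\delta\le1$, then $82\delta\le\sqrt{82\delta}\le11\sqrt{\delta\ln n}$. If $82\delta>1$, the claim follows from $G(\rho)\le1$. ∎

## 5. Proof of Theorem 2

Fix a reference system $A=\mathbb C^d$. We use two elementary facts.

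First, a channel on the second system cannot increase $G$. Its Kraus operators send product vectors to product vectors, and they preserve the total squared norm of an error vector.

Second, let $\Lambda$ be a channel and $\psi$ a vector. Every finite decomposition of $(\mathrm{id}\otimes\Lambda)(\psi\psi^*)$ into vectors is, after adding zero vectors, of the form $((1\otimes K_a)\psi)_a$ for a Kraus representation $(K_a)$ of $\Lambda$. Indeed, two decompositions of the same positive matrix differ by a unitary matrix after padding with zeros, and that unitary can be applied to the Kraus operators.

**Step 1: a constant error.** Put
$$N_0=\lceil2\cdot1200^2\,\ln d\,\ln n\rceil.$$
Send a unit vector through any $N_0$ consecutive channels of the chain. Its mutual information with $A$ starts at most $2\ln d$, never increases, and stays nonnegative. Some step therefore loses at most $2\ln d/N_0$.

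By Theorem 3, $G\le1/2$ after that step, and hence after all $N_0$ steps. By homogeneity, the composition $\Lambda$ of these channels satisfies
$$G\big((\mathrm{id}\otimes\Lambda)(\chi\chi^*)\big)\le\tfrac12\|\chi\|^2\tag{14}$$
for every vector $\chi$.

**Step 2: contraction.** We show that any $N_0+2$ consecutive channels reduce $G$ by a factor of at least two. By subadditivity, it suffices to consider a pure input $\psi$.

Write $\psi=\varphi+\chi$, where $\varphi$ is a product vector and $\|\chi\|^2=g(\psi)$. Apply (14) to $\chi$. By the second fact above, the composition of the first $N_0$ channels has Kraus operators $K_a$ such that
$$(1\otimes K_a)\chi=\varphi_a+\chi_a,\qquad \sum_a\|\chi_a\|^2\le\tfrac12g(\psi),$$
where each $\varphi_a$ is a product vector. Therefore
$$(1\otimes K_a)\psi=\zeta_a+\chi_a,\qquad \zeta_a=(1\otimes K_a)\varphi+\varphi_a.$$

Each $\zeta_a$ has Schmidt rank at most two. By Theorem 1(a) with a qubit input, the next two channels send $\zeta_a\zeta_a^*$ to a separable operator. For each $a$, choose Kraus operators $(L_{ab})_b$ for their composition such that every $(1\otimes L_{ab})\zeta_a$ is a product vector. Then
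$$\sum_{a,b}g\big((1\otimes L_{ab}K_a)\psi\big)
\le\sum_{a,b}\|(1\otimes L_{ab})\chi_a\|^2
\le\tfrac12g(\psi),$$
as required.

Let $\Phi=\Phi_N\circ\cdots\circ\Phi_1$. For every unit vector $\psi\in\mathbb C^d\otimes\mathbb C^d$, we conclude that
$$G\big((\mathrm{id}\otimes\Phi)(\psi\psi^*)\big)\le\gamma,\qquad \gamma=2^{-\lfloor N/(N_0+2)\rfloor}.\tag{15}$$

**Step 3: an EB channel for each input.** Fix $\psi$, and choose Kraus operators $K_a$ of $\Phi$ that realize the value of $G$ in (15). Write
$$(1\otimes K_a)\psi=\sqrt{p_a}\,\psi_a,\qquad \|\psi_a\|=1,$$
with $\psi_a$ arbitrary when $p_a=0$. Let $\lambda_a$ be the largest squared Schmidt coefficient of $\psi_a$, and let $v_a$ be the corresponding unit vector in the output system. Then $\sum_ap_a(1-\lambda_a)\le\gamma$.

Define the EB channel
$$\mathcal E_\psi(X)=\sum_a\operatorname{Tr}(K_aXK_a^*)\,v_av_a^*.$$
Its output on $\psi\psi^*$ is $\sum_ap_a\,\omega_a\otimes v_av_a^*$, where $\omega_a$ is the marginal of $\psi_a$ on $A$. We have
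$$\langle\psi_a,(\omega_a\otimes v_av_a^*)\psi_a\rangle=\lambda_a^2.$$
The Fuchs–van de Graaf inequality and concavity now give
$$\big\|(\mathrm{id}\otimes(\Phi-\mathcal E_\psi))(\psi\psi^*)\big\|_1
\le2\sum_ap_a\sqrt{1-\lambda_a^2}\le2\sqrt{2\gamma}.\tag{16}$$

**Step 4: one channel for all inputs.** For a Hermiticity-preserving map $\Gamma$,
$$\|\Gamma\|_\diamond
=\max_\omega\big\|(\omega^{1/2}\otimes1)J(\Gamma)(\omega^{1/2}\otimes1)\big\|_1
=\max_{\omega,Y}\operatorname{Tr}J(\Gamma)Y.$$
Here $\omega$ ranges over states on $\mathbb C^d$, and $-\omega\otimes1\le Y\le\omega\otimes1$.

The pairs $(\omega,Y)$ form a compact convex set, as do the EB channels. The function $\operatorname{Tr}J(\Phi-\mathcal E)Y$ is affine in each argument. By (16), for every pair some EB channel makes this function at most $2\sqrt{2\gamma}$. The minimax theorem therefore gives a single EB channel $\mathcal E$ with
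$$\|\Phi-\mathcal E\|_\diamond\le2\sqrt{2\gamma}\le4\cdot2^{-N/(2(N_0+2))}.$$
Since $N_0+2\le3\cdot10^6\ln d\,\ln n$, Theorem 2 follows with $c=10^{-7}$. ∎

## 6. What remains open

Together with [13], Theorem 1 gives
$$3\le N(d)\le\lfloor3d/2\rfloor-1\qquad(d\ge10).$$
The true growth of $N(d)$ is open.

Removing the dimension dependence from Theorem 2 entirely would show that $N(d)$ is bounded. A tensor power of an $N$-fold PPT composition is again an $N$-fold PPT composition, and tensor powers of an entangled state approach maximal trace distance from the separable states [1]. A dimension-free approximate bound would therefore already be an exact one.
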